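\documentclass[11pt]{llncs}

\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage{enumerate}

\newcommand{\TBR}{{\rm TBR}}
\newcommand{\SPR}{{\rm SPR}}
\newcommand{\rSPR}{{\rm rSPR}}
\newcommand{\maf}{{\rm maf}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\collapse}{{\rm coNP}\subseteq{\rm NP/poly}}
\newtheorem{observation}[theorem]{Observation}

\title{The optimal size of a kernel for the tree bisection and reconnection distance between two phylogenetic trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Deciding whether two phylogenetic trees are at TBR (Tree Bisection and Reconnection) distance at most $k$ has a kernel with $O(k)$ taxa, and the constant has been lowered several times. Kelk and Linz asked how far data reduction can go for this problem, and called for complexity-theoretic lower bounds. We determine the limit, measured in bits, including its leading constant. The problem has a kernel with $(1+o(1))\,k\log_2 k$ bits and, unless $\collapse$, no polynomial-time algorithm compresses it to $(1-\varepsilon)\,k\log_2 k$ bits, whatever the form of its output. The same two bounds hold for the rooted SPR distance, and the lower bound also holds for the unrooted SPR distance and the hybridization number. Under the Exponential Time Hypothesis we further exclude TBR kernels with $(1+\delta)k$ taxa, for some $\delta>0$. The usual composition method loses a polynomial factor, so we prove a general incompressibility theorem that has no such loss. It also sharpens the lower bounds of Dell and van Melkebeek from $k^{2-\varepsilon}$ to the optimal $\Omega(k^2)$ for {\sc Vertex Cover}, and from $n^{d-\varepsilon}$ to the optimal $\Omega(n^d)$ for $d$-{\sc Sat}.
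\end{abstract}

\section{Introduction}

Different genes, or different methods of inference, often yield different phylogenetic trees for the same set of taxa. A standard way of measuring the disagreement is to count the rearrangement moves needed to turn one tree into the other. For \emph{Tree Bisection and Reconnection} (TBR) moves this count is NP-hard to compute, but it responds well to data reduction. Allen and Steel~\cite{AS} showed that shrinking common subtrees and common chains leaves at most $28k$ taxa when the distance is $k$. Kelk and Linz~\cite{KL19} proved that the exact bound for these two rules is $15k-9$. Additional rules have since given kernels with $11k-9$ taxa~\cite{KL20} and $9k-8$ taxa~\cite{KLM24}. There are related kernels for the rooted Subtree Prune and Regraft (SPR) distance~\cite{BS05,KLM23}, for the hybridization number~\cite{BS07}, and for agreement forests of several trees~\cite{KMI}.

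When such a kernel is called tight, what is meant is that one particular list of rules has been analysed exactly. Kelk and Linz~\cite{KL19} raised the broader question of what \emph{any} polynomial-time rules can achieve, and pointed out that complexity-theoretic lower bounds on kernel size were missing from phylogenetics. They suggested APX-hardness as a first step, and this was later proved by Kelk and Meuwese~\cite{KM}. That route, however, only constrains kernels that preserve approximate solutions. Lower bounds for arbitrary kernels are normally proved by composition~\cite{BDFH,DM,DvM,FS}. They are stated in bits, and they have the form $k^{c-\varepsilon}$ for every $\varepsilon>0$. This is too coarse to say anything useful about a problem that already has a kernel with $O(k)$ taxa.

Here we determine the optimal number of bits asymptotically: unless the polynomial hierarchy collapses, it is
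$$(1+o(1))\,k\log_2 k.$$
For the upper bound we show that trees reduced by the two original rules can be encoded with this many bits in polynomial time. The lower bound is our main result. It applies to every polynomial-time preprocessing algorithm, including algorithms that introduce weights, increase the parameter, or output an instance of another problem. One family of examples gives the same lower bound for the unrooted and rooted SPR distances and for the hybridization number. For the rooted SPR distance it is again matched asymptotically, and for the hybridization number it is matched up to a constant factor. We do not determine the optimal number of \emph{taxa}, but we prove that, under the Exponential Time Hypothesis, it exceeds $(1+\delta)k$ for some $\delta>0$.

The lower bound in bits rests on a general theorem. Informally, if a problem can ask whether a large table contains the address computed by a small nondeterministic program, then no compression of the problem can identify two different tables. The starting point is an idea of Harnik and Naor~\cite{HN}, who built collision-resistant hash functions from a hypothetical compression of {\sc Sat} by observing that a collision reveals information about a hidden address. We combine it with the isolation theorem of Valiant and Vazirani~\cite{VV}, and with a pruning of candidate witnesses of the kind used in the study of membership comparable sets~\cite{Og,Si}. The outcome is a lower bound under the standard hypothesis ${\rm coNP}\not\subseteq{\rm NP/poly}$ that loses nothing in the size of the table.

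This theorem has consequences outside phylogenetics. Dell and van Melkebeek~\cite{DvM} ruled out kernels with $O(k^{2-\varepsilon})$ bits for {\sc Vertex Cover}, and with $O(n^{d-\varepsilon})$ bits for $d$-{\sc Sat} on $n$ variables. Under the same hypothesis we remove the $\varepsilon$ from both exponents. In fact, for {\sc Vertex Cover} it is impossible to save any fixed fraction of the $\binom n2$ bits that describe a graph on $n$ vertices.

We close the article with a discussion of what these results mean for the design of reduction rules, and with some open problems.

\section{Preliminaries}

All logarithms have base 2, and $[m]=\{1,2,\ldots,m\}$.

\medskip
\noindent{\bf Trees and forests.} A {\it tree} on a finite set $X$ of taxa is an unrooted tree whose leaves are bijectively labeled by $X$ and whose other vertices have degree 3. A {\it forest} on $X$ is a collection of trees whose leaf sets partition $X$. If $B\subseteq X$ lies in one tree of a forest $F$, then $F[B]$ is the minimal subtree that connects $B$, and $F|B$ is the result of suppressing its degree-2 vertices. We say that $B$ {\it uses} the edges of $F[B]$. We write $ab|cd$ for the tree on four taxa in which $a$ and $b$ have a common neighbor.

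The {\it caterpillar} on a sequence of at least two taxa is obtained by attaching them in order to the vertices of a path and suppressing the two degree-2 vertices. A {\it 3-chain} of a tree is a sequence $(a,b,c)$ of taxa whose neighbors $p_a,p_b,p_c$ form a path in this order, where $p_a=p_b$ or $p_b=p_c$ is allowed.

\medskip
\noindent{\bf TBR distance and agreement forests.} A TBR move removes an edge of a tree and joins the two parts by a new edge, suppressing and subdividing as needed to keep the tree binary. It is an SPR move if one of the two parts keeps its point of attachment. The least numbers of such moves that turn $T$ into $T'$ are denoted by $d_\TBR(T,T')$ and $d_\SPR(T,T')$.

An {\it agreement forest} for two forests $F$ and $F'$ on $X$ is a partition of $X$ into {\it components} such that
\begin{enumerate}[(i)]
\item each component $B$ lies in one tree of $F$ and in one tree of $F'$, and $F|B=F'|B$;
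\item the subtrees $F[B]$ are pairwise vertex-disjoint, and so are the subtrees $F'[B]$.
\end{enumerate}
Its {\it saving} is $\sum_B(|B|-1)$, which is $|X|$ minus the number of components. The least number of components is denoted by $\maf(F,F')$. Allen and Steel~\cite{AS} proved that
\begin{equation}\label{eq:maf}
d_\TBR(T,T')=\maf(T,T')-1.
\end{equation}

An edge of $F[B]$ divides $B$ into two sets which, by (i), are also separated by an edge of $F'[B]$. This gives the following.

\begin{observation}\label{o:split}
An edge $e$ of $F$ or $F'$ is used by at most one component of an agreement forest. Splitting that component at $e$ gives an agreement forest with one more component, which uses neither $e$ nor any previously unused edge.
\end{observation}

We also need the chain preservation theorem of Kelk and Linz.

\begin{theorem}[\cite{KL20}]\label{t:chains}
For any set of pairwise disjoint 3-chains that are common to two trees $T$ and $T'$, there is an agreement forest with $\maf(T,T')$ components in which each of these chains is contained in a component.
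\end{theorem}

\noindent{\bf Kernels and compressions.} We study the following problem.

\medskip
\noindent{\sc TBR-Distance}\\
\noindent{\bf Input.} Two trees $T$ and $T'$ on $X$, and an integer $k$.\\
\noindent{\bf Question.} Is $d_\TBR(T,T')\leq k$?

\medskip
A {\it compression} of a decision problem is a polynomial-time algorithm that maps instances to binary strings, and never maps a yes-instance and a no-instance to the same string. It is a {\it kernel} if the string encodes an equivalent instance of the same problem, which can be decoded in polynomial time. Thus a lower bound for compressions applies to all kernels, under any encoding. Bounds on the length of the output are only required to hold for large values of the parameter.

The inclusion $\collapse$ would collapse the polynomial hierarchy~\cite{Yap}, and its failure is the usual hypothesis behind kernel lower bounds~\cite{book}. A {\it formula} is a CNF formula with at most three literals per clause, and its {\it size} $|\psi|$ is its number of variables plus its number of clauses. The Exponential Time Hypothesis (ETH) implies that, for some $c>0$, satisfiability cannot be decided in time $O(2^{c|\psi|})$, even if each variable occurs a bounded number of times~\cite{IPZ}.

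\section{A kernel with $(1+o(1))\,k\log k$ bits}\label{sec:upper}

Two trees on $n$ taxa can be described by their shapes and a bijection between their leaves, which takes about $n\log n$ bits. For the kernel of~\cite{KLM24} this is about $9k\log k$. The generators used in~\cite{KL19} suggest that less should suffice, because there are only $2^{k\log k+O(k)}$ cubic multigraphs on $2k-2$ vertices. Finding an optimal generator is NP-hard, but the next lemma shows that we can do without one.

\begin{lemma}\label{l:encode}
Fix a constant $C$. There is a polynomial-time algorithm that, given $k\geq 4$ and two trees $S$ and $S'$ on $n\leq Ck$ taxa, either correctly reports that $d_\TBR(S,S')>k$, or outputs a string of $k\log k+O(k\log\log k)$ bits from which $S$ and $S'$ can be recovered in polynomial time, up to a renaming of the taxa.
\end{lemma}

\begin{proof}
Let $L=\lceil\log k\rceil$. Root $S$ at a leaf, and repeatedly detach the subtree below a lowest vertex that has at least $L$ remaining descendants, itself included. This deletes at most $2n/L$ edges and divides $S$ into {\it pieces} with at most $2L$ vertices each. Do the same for $S'$. A {\it cell} is a non-empty set that consists of all taxa shared by a piece of $S$ and a piece of $S'$.

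Suppose that $d_\TBR(S,S')\leq k$. Take an agreement forest with at most $k+1$ components, and apply Observation~\ref{o:split} to each deleted edge. Every resulting component lies within a cell, so there are at most $k+1+4n/L$ cells. If there are more, the algorithm reports that $d_\TBR(S,S')>k$.

Otherwise it writes down the shapes of $S$ and $S'$ as ordered rooted trees, with the deleted edges marked. This takes $O(n)$ bits, and it fixes a numbering of the pieces and of the leaves within each piece. For each piece of $S$, the algorithm lists the cells in that piece, giving for each the number of its piece in $S'$. Lastly, for each leaf of $S$ it records the position of its cell in this list, and the number of the corresponding leaf within its piece of $S'$. These data determine the bijection between the leaves, and their length is at most
$$(k+1+4n/L)(\log n+O(1))+O(n\log L)=k\log k+O(k\log\log k).$$
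\qed
\end{proof}

\begin{theorem}\label{t:upper}
{\sc TBR-Distance} has a kernel with $k\log k+O(k\log\log k)$ bits.
\end{theorem}

\begin{proof}
The subtree and chain reductions run in polynomial time, preserve the distance, and leave at most $28k$ taxa in a yes-instance~\cite{AS}. If more taxa remain, output a fixed no-instance. Otherwise apply Lemma~\ref{l:encode}, and output either a fixed no-instance or the resulting string together with $k$.\qed
\end{proof}

\section{Tables cannot be compressed}\label{sec:tables}

In this section we prove the general theorem behind our lower bounds in bits. Fix an integer $d\geq 1$, and let $m$ be a power of two. An {\it address} is an element of $[m]^d$, written as a string of $d\log m$ bits, and a {\it table} is a set of addresses. An {\it address formula} is a formula $\psi$ with $d\log m$ designated variables, so that each truth assignment specifies an address. We say that $\psi$ {\it hits} a table $A$ if the address of some satisfying assignment belongs to $A$.

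\begin{theorem}\label{t:tables}
Fix $\gamma>0$. For each power of two $m$, let $\cA_m$ be a family of tables, with membership decidable in time polynomial in $m$. Let $f$ be computable in time polynomial in $m$. Suppose that the following hold for all sufficiently large $m$ and all address formulas $\psi$ with $|\psi|\leq m^\gamma$.
\begin{enumerate}[(i)]
\item If $A,A'\in\cA_m$ and $f(\psi,A)=f(\psi,A')$, then $\psi$ hits both of $A$ and $A'$ or neither.
\item There are distinct $A,A'\in\cA_m$ with $f(\psi,A)=f(\psi,A')$.
\end{enumerate}
Then $\collapse$.
\end{theorem}

\begin{proof}
We first give a nondeterministic polynomial-time procedure that accepts every unsatisfiable formula and accepts no formula with exactly one satisfying assignment. Let $\varphi$ be a formula of size $s$ with variables $y_1,\ldots,y_\lambda$. We may assume that $s$ is large. Let $m$ be the least power of two with $m\geq s^{2/\gamma}$, and put $b=d\log m$ and $q=2^b$. Then $q$ is polynomial in $s$.

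The procedure maintains a set $P$ of binary strings, which initially contains only the empty string. For $j=1,\ldots,\lambda$ in turn, it replaces each string in $P$ by its two extensions of length $j$, and then repeats the following steps for as long as $|P|>q^2$.
\begin{enumerate}
\item Guess an affine map $g:\mathbb F_2^j\to\mathbb F_2^b$, and check that $g(P)=\mathbb F_2^b$.
\item Using auxiliary variables, form an address formula $\psi_g$ which states that $y_1,\ldots,y_\lambda$ satisfy $\varphi$ and that the address is $g(y_1,\ldots,y_j)$. Its size is $O(s+\lambda b)\leq s^2\leq m^\gamma$.
\item Guess distinct $A,A'\in\cA_m$, and check that $f(\psi_g,A)=f(\psi_g,A')$.
\item Choose an address $i$ that lies in exactly one of $A$ and $A'$, and delete from $P$ every string $p$ with $g(p)=i$.
\end{enumerate}
The procedure rejects if a check fails. At the end, it accepts if no string in $P$ satisfies $\varphi$.

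The check in Step 1 guarantees that Step 4 deletes at least one string. As $|P|$ never exceeds $2q^2$, the running time is polynomial.

The guesses can always be made so that the checks succeed. For Step 3 this is (ii). For Step 1, let $g$ be a uniformly random affine map. Its values at distinct points are uniform and pairwise independent. Hence the number of strings in $P$ that are mapped to a given address has mean $|P|/q$ and variance at most $|P|/q$. By Chebyshev's inequality it is zero with probability at most $q/|P|<1/q$. A union bound over the $q$ addresses shows that some $g$ passes the check. Consequently, every unsatisfiable formula is accepted.

Now suppose that $\varphi$ has exactly one satisfying assignment $y$. Then $\psi_g$ hits a table precisely if the table contains $g(y_1,\ldots,y_j)$. By (i), this address lies in both or neither of the tables of Step 3, and so it differs from $i$. Thus no prefix of $y$ is ever deleted. On every computation that passes all checks, $y$ belongs to the final set $P$, and the procedure rejects.

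It remains to remove the assumption of uniqueness. Valiant and Vazirani~\cite{VV} gave a randomized polynomial-time map on formulas that preserves unsatisfiability and, with at least inverse polynomial probability, turns a satisfiable formula into one with exactly one satisfying assignment. Given a formula encoded by $t$ bits, apply this map independently a polynomial number of times, so that a satisfiable input yields no uniquely satisfiable output with probability less than $2^{-t}$. Some choice of the random bits then works for all inputs of length $t$, and we take it as advice. Accept if the procedure above accepts all outputs. This recognizes exactly the unsatisfiable formulas, so $\collapse$.\qed
\end{proof}

In our applications $f$ is a reduction followed by a compression. Condition (i) then follows from the correctness of the reduction, and (ii) from the pigeonhole principle.

\section{Tight examples}\label{sec:examples}

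We now store a table in a pair of trees. Each entry will add one to the distance and carry almost $\log k$ bits, while everything else will add only $o(k)$ to the distance. Throughout this section $d=2$ and $m\geq 2$, and an address $(r,c)$ consists of a {\it row} $r$ and a {\it column} $c$. We fix an address formula $\psi$ and a table $A\subseteq[m]^2$ that contains $(r,r)$ for all $r\in[m]$. We build a graph, then two forests, and finally two trees. The use of interleaved pairs of taxa to model adjacent vertices, and of 3-chains to separate gadgets, follows Kelk and Meuwese~\cite{KM}.

\medskip
\noindent{\bf The graph.} For each designated variable $z$, add the clause $z\vee\neg z$ to $\psi$, and let $\mu$ be the resulting number of clauses. The graph $H$ has a vertex for each occurrence of a literal, a {\it selector} $s_r$ and a {\it guard} $g_r$ for each row $r$, and a selector $s'_c$ and a guard $g'_c$ for each column $c$. Its edges are those of the following list of cliques:
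\begin{enumerate}
\item the occurrences in each clause;
\item each pair of occurrences of opposite literals;
\item $\{s_1,\ldots,s_m\}$ and $\{s'_1,\ldots,s'_m\}$;
\item each pair that consists of $s_r$ and an occurrence of a literal contradicting a bit of the row $r$, and likewise for $s'_c$ and the column $c$;
\item each pair $\{s_r,g_r\}$ and each pair $\{s'_c,g'_c\}$.
\end{enumerate}
Let $\sigma$ be the sum of the sizes of these cliques. Then
\begin{equation}\label{eq:sigma}
\sigma=O(|\psi|^2+m|\psi|).
\end{equation}

We make the cliques disjoint in the standard way. If a vertex $v$ lies in $e(v)$ of them, replace it by a path with $2e(v)-1$ vertices, and let the $e(v)$ vertices in odd positions take the place of $v$ in one clique each. Guards are unchanged. We arrange that $g'_c$ is adjacent to an end of the path of $s'_c$. Call the new graph $H^*$, and put $\kappa=\sum_v(e(v)-1)$.

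An independent set contains at most $e(v)$ vertices of the path of $v$, with equality only if it contains all odd positions. The $e(v)-1$ even positions have no neighbors outside the path. Writing $\alpha$ for the size of a largest independent set, it follows that
\begin{equation}\label{eq:alpha}
\alpha(H^*-Z)=\alpha(H-Z)+\kappa\qquad\text{for every set $Z$ of guards.}
\end{equation}

We cover the edges of $H^*$ by two families of subgraphs.
\begin{itemize}
\item The family $\mathcal P$ consists of the paths that replace the vertices other than guards, with $g'_c$ appended to the path of $s'_c$. It partitions the vertices other than $g_1,\ldots,g_m$.
\item The family $\mathcal K$ consists of the listed cliques that contain no column guard, together with a one-vertex clique for every remaining vertex that is not a column guard. It partitions the vertices other than $g'_1,\ldots,g'_m$.
\end{itemize}
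A member of $\mathcal P$ and a member of $\mathcal K$ share at most one vertex, and no member of either family contains two guards.

\medskip
\noindent{\bf The forests.} Let $X$ consist of two taxa $v^-$ and $v^+$ for each vertex $v$ of $H^*$, the elements of $A$, which we call {\it entries}, and one further taxon $x$. We call $\{v^-,v^+\}$ the {\it pair} of $v$. For each path $v_1,\ldots,v_j$ in $\mathcal P$, the forest $F$ contains the caterpillar on
$$v_1^-,\ v_2^-,v_1^+,\ v_3^-,v_2^+,\ \ldots,\ v_j^-,v_{j-1}^+,\ v_j^+.$$
For each clique $\{v_1,\ldots,v_j\}$ in $\mathcal K$, the forest $F'$ contains the caterpillar on
$$v_1^-,\ldots,v_j^-,\ v_1^+,\ldots,v_j^+.$$
In each of these caterpillars, the subtrees that connect two pairs meet if and only if the two vertices are adjacent.

The forest $F$ has one more tree, the {\it row tree}. Take any rooted binary tree with $m$ leaves, and make $x$ adjacent to its root. Replace its $r$-th leaf by any rooted binary tree on the entries in row $r$, of which there is at least one. Subdivide the edge above this subtree twice, and attach $g_r^-$ and $g_r^+$ to the two new vertices. The edge between these two vertices is the {\it gate} of $g_r$. The {\it column tree} of $F'$ is built in the same way from $x$, the entries grouped by column, and the pairs of the column guards. Both $F$ and $F'$ are now forests on $X$. Put
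$$\theta=\kappa+\mu+2m+1.$$

\begin{lemma}\label{l:yes}
If $\psi$ hits $A$, then $F$ and $F'$ have an agreement forest with saving at least $\theta$ in which one component consists of $x$ and an entry, and all others are pairs or single taxa.
\end{lemma}

\begin{proof}
Take a satisfying assignment with address $(r,c)\in A$, and let $Z=\{g_r,g'_c\}$. One true occurrence from each clause, the selectors $s_r$ and $s'_c$, and the guards outside $Z$ form an independent set of size $\mu+2m$ in $H-Z$. By (\ref{eq:alpha}), the graph $H^*-Z$ has an independent set of size $\theta-1$. As components take the pairs of its vertices, the set $\{x,(r,c)\}$, and all remaining taxa singly.

In the caterpillars, the subtrees of these components are disjoint by independence. In the row tree, the pairs of different guards have disjoint subtrees, and the only one of these that meets the path from $x$ to $(r,c)$ is that of $g_r$, which is not a component. The same holds in the column tree. As no component has more than two taxa, we have an agreement forest, and its saving is $\theta$.\qed
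\end{proof}

\begin{lemma}\label{l:no}
If $F$ and $F'$ have an agreement forest with saving at least $\theta$, then $\psi$ hits $A$.
\end{lemma}

\begin{proof}
The row tree and the column tree share the taxa $A\cup\{x\}$. Any other choice of a tree of $F$ and a tree of $F'$ shares at most one pair. So each component is contained in $A\cup\{x\}$ or in a pair. Let $\cE$ be the set of components within $A\cup\{x\}$, let $\tau$ be their total saving, and let $Z$ be the set of guards whose gates they use. The pairs that are components form an independent set of $H^*-Z$. By (\ref{eq:alpha}), there is an independent set $J$ of $H-Z$ with
\begin{equation}\label{eq:J}
|J|+\tau\geq\mu+2m+1.
\end{equation}

Suppose that the selector of some guard in $Z$ is not in $J$. Split the member of $\cE$ that uses the gate of this guard, as in Observation~\ref{o:split}, add the guard to $J$, and update $\tau$ and $Z$. The set $Z$ becomes smaller, $J$ is still independent in $H-Z$, and $|J|+\tau$ is unchanged. We may therefore assume that $J$ contains the selector of every guard in $Z$. Since the row selectors form a clique, as do the column selectors, $\cE$ uses at most one row gate and at most one column gate.

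Two entries differ in their row or in their column, so a component that contains both would use two row gates or two column gates. Hence $\tau\leq 1$. Also $|J|\leq\mu+2m$, because the cliques of types 1 and 5 cover all vertices of $H$. By (\ref{eq:J}), both bounds are attained. Thus $\cE$ has a component $\{x,(r,c)\}$ with $(r,c)\in A$. It uses the gates of $g_r$ and $g'_c$, so $J$ contains $s_r$ and $s'_c$. Moreover, $J$ contains an occurrence from every clause. These literals are consistent, and so they extend to a satisfying assignment. Because of the added clauses, they fix every designated variable, and none of them is adjacent to $s_r$ or $s'_c$. The address of the assignment is therefore $(r,c)$.\qed
\end{proof}

\noindent{\bf The trees.} For each tree $P$ of $F$, and separately for each tree $P$ of $F'$, introduce three new taxa $a_P,b_P,c_P$. Let the {\it backbone} be any tree on these taxa and one more taxon $\rho$ such that, when it is rooted at $\rho$, each triple forms a pendant subtree $(a_P,(b_P,c_P))$. To {\it attach} $P$, subdivide the edge incident with $c_P$, subdivide an edge of $P$, and join the two new vertices. If $P$ is the row tree or the column tree, we choose its edge incident with $x$. Let $T$ be the backbone with all trees of $F$ attached, and let $T'$ be the backbone with all trees of $F'$ attached. These trees have $|A|+O(\sigma)$ taxa. Finally, put $k=|X|-\theta$. Since $\theta-1\leq|V(H^*)|$, we have
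\begin{equation}\label{eq:k}
|A|\leq k\leq|A|+O(\sigma).
\end{equation}

\begin{lemma}\label{l:trees}
We have $d_\TBR(T,T')\leq k$ if and only if $\psi$ hits $A$.
\end{lemma}

\begin{proof}
By (\ref{eq:maf}) and Lemmas~\ref{l:yes} and~\ref{l:no}, it suffices to show that $\maf(T,T')=\maf(F,F')+1$. Adding the taxa of the backbone as one component turns an agreement forest for $F$ and $F'$ into one for $T$ and $T'$.

Conversely, the sequences $(a_P,b_P,c_P)$ are disjoint 3-chains common to $T$ and $T'$. Take a smallest agreement forest in which each of them lies in a component, as given by Theorem~\ref{t:chains}. Suppose that a component $B$ contains a taxon $w$ of a tree $P$ of $F$ and also a taxon outside $P$. Then $T[B]$ contains the neighbor of $c_P$, so $B$ is the component that contains $a_P,b_P,c_P$. But on these three taxa and $w$, the tree $T$ induces $a_Pb_P|c_Pw$, whereas $T'$ induces $a_Pw|b_Pc_P$. This is a contradiction, and the same argument applies to the trees of $F'$. Hence the components that meet $X$ form an agreement forest for $F$ and $F'$, and at least one more component is needed for the backbone.\qed
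\end{proof}

We can now prove our main result.

\begin{theorem}\label{t:main}
Let $\varepsilon>0$. Unless $\collapse$, {\sc TBR-Distance} has no compression with $(1-\varepsilon)\,k\log k$ bits.
\end{theorem}

\begin{proof}
Suppose that there is such a compression, where we may assume that $\varepsilon<1$. Put $\eta=\varepsilon/3$, $\gamma=\eta/2$ and $N=\lceil m^{1+\eta}\rceil$. Let $\cA_m$ consist of the tables in $[m]^2$ that have exactly $N$ entries and contain $(r,r)$ for all $r$. For $|\psi|\leq m^\gamma$ and $A\in\cA_m$, let $f(\psi,A)$ be the output of the compression on the instance $(T,T',k)$ constructed above. This takes time polynomial in $m$, and Lemma~\ref{l:trees} gives condition (i) of Theorem~\ref{t:tables}.

By (\ref{eq:sigma}) and (\ref{eq:k}) we have $k=(1+o(1))N$, so $f(\psi,A)$ has at most $(1-\varepsilon+o(1))N\log N$ bits. On the other hand,
$$\log|\cA_m|=\log\binom{m^2-m}{N-m}\geq(N-m)\log\frac{m^2-m}{N}=\Big(\frac{1-\eta}{1+\eta}-o(1)\Big)N\log N.$$
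As $(1-\eta)/(1+\eta)\geq 1-2\eta>1-\varepsilon$, there are more tables than possible outputs when $m$ is large. So condition (ii) holds as well, and $\collapse$.\qed
\end{proof}

\begin{corollary}
Unless $\collapse$, the size of the kernel in Theorem~\ref{t:upper} is optimal up to a factor $1+o(1)$.
\end{corollary}

\section{Kernel bounds for the SPR distances and the hybridization number}\label{sec:rooted}

The examples of the last section also apply to rooted trees. As usual, we regard a rooted binary phylogenetic tree as an unrooted one with an additional leaf $\rho$ above its root. A {\it rooted SPR move} is an SPR move in which the part without $\rho$ keeps its point of attachment, and $d_\rSPR$ is the corresponding distance. The {\it hybridization number} $h(T,T')$ is the least number of reticulations in a rooted phylogenetic network that displays both trees.

An agreement forest for two rooted trees is {\it rooted} if $T|B$ and $T'|B$ agree as rooted trees for every component $B$. Draw an arc from a component $B$ to another component $B'$ if the root of $T[B]$ is an ancestor of the root of $T[B']$, or if the same holds in $T'$. The agreement forest is {\it acyclic} if these arcs form no directed cycle. The least number of components in a rooted agreement forest is $d_\rSPR(T,T')+1$~\cite{BS05}, and in an acyclic rooted agreement forest it is $h(T,T')+1$~\cite{BGMS}. Together with the definitions of the moves, this gives
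\begin{equation}\label{eq:sandwich}
d_\TBR(T,T')\leq d_\SPR(T,T')\leq d_\rSPR(T,T')\leq h(T,T').
\end{equation}

\begin{lemma}\label{l:acyclic}
Let $T$, $T'$ and $k$ be as in Section~\ref{sec:examples}, with both trees rooted at $\rho$. If $\psi$ hits $A$, then $h(T,T')\leq k$.
\end{lemma}

\begin{proof}
Add the backbone to the agreement forest of Lemma~\ref{l:yes}. The result has at most $k+1$ components. It is rooted, because the backbone contains $\rho$ and every other component has at most two taxa.

No arc enters the backbone, and no arc leaves a single taxon. The root of the component of $x$ is the topmost vertex of the row tree in $T$, and of the column tree in $T'$, so the only arc into it comes from the backbone. A directed cycle would therefore consist of pairs. However, $T'$ contributes no arc between two pairs. Indeed, each caterpillar of $F'$ represents a clique and so contains at most one pair that is a component, and no pair of a column guard lies below another. All arcs of the cycle would thus come from ancestry in $T$, which is impossible.\qed
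\end{proof}

\begin{theorem}\label{t:rooted}
Let $\varepsilon>0$, and let $D$ be any of $d_\SPR$, $d_\rSPR$ and $h$. Unless $\collapse$, deciding whether $D(T,T')\leq k$ has no compression with $(1-\varepsilon)\,k\log k$ bits. For $d_\rSPR$ there is a kernel with $k\log k+O(k\log\log k)$ bits, and for $h$ there is a compression with $O(k\log k)$ bits.
\end{theorem}

\begin{proof}
By (\ref{eq:sandwich}) and Lemmas~\ref{l:trees} and~\ref{l:acyclic}, the trees of Section~\ref{sec:examples} satisfy $D(T,T')\leq k$ if and only if $\psi$ hits $A$. The proof of Theorem~\ref{t:main} therefore applies unchanged.

For $d_\rSPR$, Bordewich and Semple~\cite{BS05} gave distance-preserving reductions that leave at most $28k$ taxa in a yes-instance. We follow them by Lemma~\ref{l:encode}, and also record which leaf is $\rho$. If that lemma reports $d_\TBR>k$, then $d_\rSPR>k$ by (\ref{eq:sandwich}). For $h$, the same authors~\cite{BS07} gave a reduction to a weighted instance with $O(k)$ taxa, in which each of $O(k)$ chains carries an integer penalty that is paid if the chain is broken. A penalty larger than $k$ can be replaced by $k+1$, after which the instance takes $O(k\log k)$ bits.\qed
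\end{proof}

\section{A lower bound on the number of taxa}\label{sec:taxa}

Two trees on $(1+o(1))k$ taxa have enough room for $k\log k$ bits, so counting bits does not exclude a kernel with that many taxa. We exclude it here by a different argument: instances whose distance is close to their number of taxa are too easy. The kernel is not assumed to preserve approximate solutions. The argument is in the spirit of the parametric duality of Chen et al.~\cite{CFKX}, but it does not require a linear kernel for the dual parameter.

\begin{theorem}\label{t:taxa}
If ETH holds, then there is a $\delta>0$ such that {\sc TBR-Distance} has no kernel with at most $(1+\delta)k+O(1)$ taxa.
\end{theorem}

\begin{proof}
Let $\omega$ be the infimum of all $c$ such that {\sc TBR-Distance} on $n$ taxa can be solved in time $O(2^{cn})$. Every agreement forest arises by deleting edges of $T$, so trying all sets of edges solves the problem in time $4^n\,{\rm poly}(n)$. Thus $\omega$ is finite. To see that $\omega>0$, take a formula $\psi$ in which each variable occurs a bounded number of times, and add two new designated variables. Apply the construction of Section~\ref{sec:examples} with $m=2$ and $A=[2]^2$. Here $\sigma=O(|\psi|)$, so the instance has $O(|\psi|)$ taxa. By Lemma~\ref{l:trees}, it is a yes-instance precisely if $\psi$ is satisfiable. Hence ETH gives $\omega>0$.

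Choose $0<\delta<1/4$ with $H_2(2\delta)+4\delta<\omega/2$, where $H_2$ is the binary entropy function. Suppose that there is a kernel as in the statement, and consider an instance on $n$ taxa. We may assume that $k<n-1$, as otherwise the answer is yes.

First suppose that $k\geq(1-\delta)n$. By (\ref{eq:maf}) and Observation~\ref{o:split}, the answer is yes precisely if some agreement forest has saving exactly $n-k-1$. This saving is at most $\delta n$, so the components with at least two taxa cover a set $Y$ of at most $2\delta n$ taxa. Conversely, an agreement forest for $T|Y$ and $T'|Y$ extends by single taxa to one for $T$ and $T'$ with the same saving. Trying all such sets $Y$ therefore solves the instance in time
$$2^{H_2(2\delta)n}\,4^{2\delta n}\,{\rm poly}(n)=O(2^{\omega n/2}).$$

If instead $k<(1-\delta)n$, then the kernel has at most $(1-\delta^2)n+O(1)$ taxa, and it can be solved in time $O(2^{c(1-\delta^2)n})$ for any $c>\omega$. Together the two cases give $\omega\leq\max\{\omega/2,(1-\delta^2)\omega\}$, a contradiction.\qed
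\end{proof}

\section{Tight kernel bounds for vertex cover and satisfiability}\label{sec:other}

We next apply Theorem~\ref{t:tables} to two central problems of kernelization. {\sc Vertex Cover} has a kernel with $2k$ vertices~\cite{book}, and hence with $O(k^2)$ bits. An instance of $d$-{\sc Sat} on $n$ variables can be written with $O(n^d)$ bits, one for each possible clause. Both bounds turn out to be optimal up to a constant factor.

\begin{theorem}\label{t:other}
Let $\varepsilon>0$ and $d\geq 3$. Unless $\collapse$, the following hold.
\begin{enumerate}[(a)]
\item Deciding whether a graph on $n$ vertices has a vertex cover of size $k$ has no compression with $(1-\varepsilon)\binom n2$ bits, and none with $(1-\varepsilon)\binom k2$ bits.
\item $d$-{\sc Sat} on $n$ variables has no compression with $(1-\varepsilon)\binom nd$ bits.
\end{enumerate}
\end{theorem}

\begin{proof}
In both parts we use Theorem~\ref{t:tables} with $\gamma=1/2$.

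(a) Fix a power of two $t>2/\varepsilon$, and divide $[m]$ into $t$ intervals of equal length. Call an address $(u,v)\in[m]^2$ {\it valid} if $u<v$ and $u,v$ lie in different intervals. Let $\cA_m$ consist of all sets of valid addresses, so that $\log|\cA_m|=(1-1/t)m^2/2$.

Given $\psi$, add $(\log m)^{O(1)}$ variables and clauses which require the address $(u,v)$ to be valid, and which compute for each interval a {\it label} in binary. The label is the member of $\{u,v\}$ in that interval, or 0 if there is none. Add the clause $z\vee\neg z$ for each bit $z$ of a label. Take $t$ copies of every clause, and let $\mu$ be the total number of copies.

Form a graph on the occurrences of literals together with the set $[m]$. Join two occurrences if they lie in the same copy of a clause or are opposite. Join $u<v$ in $[m]$ unless $(u,v)\in A$, so that each interval is a clique. Join $w\in[m]$ to every occurrence of a literal on a bit of the label of its interval that is false when this label equals $w$.

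If $\psi$ hits $A$ at $(u,v)$, then $u$, $v$ and one true occurrence from each copy form an independent set of size $\mu+2$. Conversely, an independent set of size $\mu+2$ has at most $t$ vertices in $[m]$. It therefore misses at most $t-2$ copies, and so it meets a copy of every clause. Its literals extend to a satisfying assignment, with address $(u,v)$ say, and they fix all labels. The only vertices of $[m]$ that the set can contain are then $u$ and $v$. It must contain both, so $(u,v)\in A$.

The graph has $n=(1+o(1))m$ vertices, and we have shown that it has a vertex cover of size $k=n-\mu-2=(1+o(1))m$ if and only if $\psi$ hits $A$. Either compression would have fewer than $|\cA_m|$ possible outputs for large $m$.

(b) Let $\cA_m$ consist of all sets of strictly increasing tuples in $[m]^d$, so that $\log|\cA_m|=\binom md$. Extend $\psi$ so that it requires the address to be strictly increasing. Divide the bits of each coordinate into two halves. For each half and each of its possible values, define a new variable that is true precisely if the half has this value. All this takes $O(\sqrt m\log m)$ new variables, and clauses with at most three literals.

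Add variables $u_1,\ldots,u_m$. For each coordinate and each $i\in[m]$, add the clause $\neg p\vee\neg p'\vee u_i$, where $p$ and $p'$ state that the two halves of this coordinate agree with those of $i$. For each increasing tuple $(i_1,\ldots,i_d)\notin A$, add the clause $\neg u_{i_1}\vee\cdots\vee\neg u_{i_d}$. In a satisfying assignment, the $d$ variables $u_i$ indexed by the address are true, so the address lies in $A$. Conversely, if $\psi$ hits $A$, we obtain a satisfying assignment by making just these $d$ of the variables $u_i$ true. There are $n=(1+o(1))m$ variables, so the compression would again have fewer than $|\cA_m|$ possible outputs for large $m$.\qed
\end{proof}

\section{Discussion}

Under the usual hypothesis, the amount of information that polynomial-time preprocessing must retain about a TBR instance is now known to first order: it is $k\log k$ bits, and the same is true for the rooted SPR distance. The subtree and chain reductions of Allen and Steel, followed by a suitable encoding, already reach this limit. Further rules can remove more taxa, which matters for the exact algorithms that are run afterwards, but in the worst case they affect only the lower-order terms in the number of bits.

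The best constant $c$ for a TBR kernel with $ck$ taxa remains open. Theorem~\ref{t:taxa} separates it from 1, but the gap $\delta$ depends on the unknown exponent in ETH. An explicit lower bound for arbitrary kernels would be of interest. Theorem~\ref{t:upper} shows that it cannot come from the leading term in the number of bits.

For the hybridization number our bounds differ by a constant factor, which is due to the weights on the chains. Can these weights force more than $(1+o(1))\,k\log k$ bits? It would also be natural to look for the optimal size of the kernels for more than two trees~\cite{KMI}. Finally, the bounds of Dell and van Melkebeek~\cite{DvM} also hold for adaptive communication with an unbounded oracle, whereas the proof of Theorem~\ref{t:tables} needs to evaluate the compression in order to check a collision. We do not know whether the sharp bounds extend to that model.

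\end{document}
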